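\documentclass[11pt,a4paper]{article}
\usepackage{theorem,amsmath,amssymb}
\theoremstyle{plain}
\theorembodyfont{\rmfamily}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\qua}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\CCC}{\mathbb{C}}

\title{Asymptotic dimension and metrisable coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grave's formula
$\asdim(X,\mathcal{E}_{hX})=\dim(hX\setminus X)+1$
for the coarse structure coming from a metrisable compactification $hX$.

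\bigskip

We obtain the upper bound directly from the definition of covering dimension.
The idea is to pass from large to small covering sets by introducing
one new set at a time.

\bigskip

Like Grave, we reduce the lower bound to a classical inequality of Hurewicz.
We include an elementary proof of that inequality.
\end{abstract}

\section{Asymptotic dimension and the dimension of the corona}

We begin by fixing notation. Background on coarse spaces can be found in
\cite{Roe} and \cite{Grave}, and on dimension theory in \cite{Eng} and \cite{HW}.

Let $X$ be an open and dense subset of a compact metrisable space $hX$.
We call $hX$ a \emph{metrisable compactification} of $X$ and
$\nu X:=hX\setminus X$ its \emph{corona}.

\begin{defn}
A set $E\subseteq X\times X$ is an \emph{entourage} if its closure in
$hX\times hX$ lies in the union of $X\times X$ and the diagonal.
The entourages form the \emph{continuously controlled coarse structure}
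$\mathcal{E}_{hX}$.
\end{defn}

Since $hX$ is compact and metrisable, $E$ is an entourage exactly when
\begin{equation}\label{seq}
x_k\to z\ \iff\ y_k\to z
\qquad\text{for all sequences $(x_k,y_k)$ in $E$ and all $z\in\nu X$.}
\end{equation}

The \emph{multiplicity} of a family of sets is the largest number of members
having a point in common. For an indexed family we count indices.

\begin{defn}
A family $\mathcal{U}$ of subsets of $X$ is \emph{uniformly bounded} if
$\Delta_\mathcal{U}:=\bigcup_{U\in\mathcal{U}}U\times U$ is an entourage.
It has \emph{appetite} $E$ if each of the sets $E(x):=\{y\mid (y,x)\in E\}$
lies in one of its members.
The \emph{asymptotic dimension} $\asdim(X,\mathcal{E}_{hX})$ is the least
$n\in\NNN=\{0,1,\ldots\}$ such that every entourage $E$ admits a uniformly
bounded cover of $X$ with appetite $E$ and multiplicity at most $n+1$.
It is $\infty$ if no such $n$ exists.
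\end{defn}

For a compact metric space $Z$, the inequality $\dim Z\leq n$ means that every
finite open cover $(V_0,\ldots,V_j)$ has an open refinement of multiplicity at
most $n+1$. Assigning each member of the refinement to one $V_i$ containing it
and taking unions, we may arrange the refinement to be a \emph{shrinking}, i.e.\
an open cover $(U_0,\ldots,U_j)$ with $U_i\subseteq V_i$.
By Lebesgue's covering lemma, $\dim Z\leq n$ holds if and only if $Z$ has open
covers of multiplicity at most $n+1$ and arbitrarily small mesh.

\bigskip

For a proper metric space of finite asymptotic dimension, the asymptotic
dimension equals the covering dimension of the Higson corona.
Compare \cite{DKU} and \cite{Dran}.
Grave discovered that for metrisable compactifications the two numbers differ
by one. His result, Theorem~5.5 of \cite{Grave}, is the subject of this paper.

\begin{thm}[Grave]\label{main}
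For every metrisable compactification $hX$ of a space $X$,
$$\asdim(X,\mathcal{E}_{hX})=\dim(\nu X)+1 .$$
Both sides may be infinite.
\end{thm}

Grave first replaces $X$ by $\nu X\times\NNN$, using a series of metric estimates.
For the upper bound he colours covers of $\nu X$ by means of Ostrand's theorem
and interlocks consecutive covers colour by colour.
Moreno-Damas \cite{MD} later gave an easier proof. It draws on auxiliary results
in topological dimension theory, one of them from separate work.
His paper also contains the device of spreading a sequence of covers over
overlapping shells around the corona, and Lemma~\ref{shells} is a version of it.

The main simplification here is Lemma~\ref{oneset}. In the sequence of covers
constructed there, each step shrinks the old sets and adds a single new one.
Thus a transition raises the multiplicity by at most one, and the upper bound
needs no colouring and no theorem of dimension theory.
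For the lower bound we keep Grave's idea of reparametrising a cylinder,
which also appears in \cite{GM}. Lemma~\ref{shells} supplies the estimates
for both bounds.

\section{Reduction to a cylinder}

The asymptotic dimension depends only on the corona. This is known from
Section~1.4 of \cite{Grave} and from \cite{MY}, where maps are also studied
through their continuity at the corona.
With criterion~(\ref{seq}) a few lines suffice.

\begin{lemma}\label{transfer}
Let $hX$ and $hY$ be metrisable compactifications whose coronas are both
identified, by homeomorphisms, with a space $Z\neq\emptyset$.
There is a map $f\colon X\to Y$ such that
$$x_k\to z\ \iff\ f(x_k)\to z
\qquad\text{for all sequences $(x_k)$ in $X$ and all $z\in Z$.}$$
\end{lemma}
\textbf{Proof.}
Fix metrics on $hX$ and $hY$ and a dense sequence $y_0,y_1,\ldots$ in $Y$.
For $x\in X$ let $p(x)\in Z$ be a point nearest to $x$, and let $r(x)>0$ be its
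distance from $x$. Let $f(x)$ be the first $y_i$ with $d(y_i,p(x))<r(x)$.

If $r(x_k)\to0$, then both $x_k\to z$ and $f(x_k)\to z$ are equivalent to
$p(x_k)\to z$. So it is enough to see that each of them implies $r(x_k)\to0$.
This is clear for the first. For the second, let $\delta>0$.
Finitely many of the open $\delta$-balls around the points $y_i$ cover $Z$,
so $f$ takes only finitely many values on $\{r\geq\delta\}$.
These values lie in $Y$, and a sequence converging to $z$ takes them only
finitely often.
\qua

\begin{cor}\label{invariance}
In this situation $\asdim(X,\mathcal{E}_{hX})=\asdim(Y,\mathcal{E}_{hY})$.
\end{cor}
\textbf{Proof.}
By (\ref{seq}), a set $E\subseteq X\times X$ is an entourage if and only if
$(f\times f)(E)$ is one. Hence a uniformly bounded cover of $Y$ with appetite
$(f\times f)(E)$ pulls back to a uniformly bounded cover of $X$ with appetite
$E$, and the multiplicity does not grow. This gives $\leq$.
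Exchanging $X$ and $Y$ gives $\geq$.
\qua

\bigskip

From now on $Z$ is a non-empty compact metric space and $C:=Z\times(0,1]$.
We compactify $C$ by $hC:=Z\times[0,1]$ with the maximum metric,
so that the corona is $Z\times\{0\}$.
The \emph{height} of $x=(z,t)$ is $\hgt(x):=t$.

\begin{lemma}\label{shells}
Let $\mathcal{A}$ be a uniformly bounded family of non-empty subsets of $C$ and
let $\lambda_1,\lambda_2,\ldots>0$.
There are numbers $1=t_0>t_1>\cdots$ converging to zero with the following
property. If we set $J_j:=(t_{j+2},t_j]$, then for each $A\in\mathcal{A}$ there
is $j\in\NNN$ such that
$$A\subseteq Z\times J_j\qquad\text{and, if $j\geq1$,}\qquad\diam A<\lambda_j .$$
\end{lemma}
\textbf{Proof.}
If $(x_k,y_k)\in\Delta_\mathcal{A}$ and $\hgt(x_k)\to0$, then $d(x_k,y_k)\to0$
by (\ref{seq}) and compactness.
We can therefore choose $0<t_j\leq t_{j-1}/2$ recursively such that, for $j\geq1$,
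$$A\in\mathcal{A}\ \text{ meets }\ Z\times(0,t_j]
\quad\Longrightarrow\quad\diam A<\min\{\lambda_j,\,t_{j-1}/2\}.$$
Given $A$, take the largest $j$ with $A\subseteq Z\times(0,t_j]$.
Then $\diam A<\lambda_j$ if $j\geq1$.
If $A$ met $Z\times(0,t_{j+2}]$, all its points would have height less than
$t_{j+2}+t_{j+1}/2\leq t_{j+1}$, contradicting the choice of $j$.
\qua

\section{Proof of Theorem~\ref{main}}

If $X$ is compact, then $\dim(\nu X)=\dim\emptyset=-1$, and the cover $\{X\}$
shows that the asymptotic dimension is zero.
Otherwise set $Z:=\nu X$. By Corollary~\ref{invariance} we have to show
$\asdim(C,\mathcal{E}_{hC})=\dim Z+1$.

\subsection*{Step 1: The lower bound}

We use the following classical result of Hurewicz \cite{Hur}.
A proof is given in Section~\ref{sechur}.

\begin{thm}[Hurewicz]\label{hur}
Let $Z$ be a non-empty compact metric space and $m\in\NNN$.
If $\dim(Z\times[0,1])\leq m$, then $\dim Z\leq m-1$.
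\end{thm}

\begin{lemma}\label{lower}
If $\asdim(C,\mathcal{E}_{hC})\leq m<\infty$, then $\dim Z\leq m-1$.
\end{lemma}
\textbf{Proof.}
The set $E:=\{(x,y)\in C\times C\mid d(x,y)<\min\{\hgt(x),\hgt(y)\}\}$ is an
entourage, and $E(x)$ is a neighbourhood of $x$.
Take a uniformly bounded cover with appetite $E$ and multiplicity at most $m+1$.
The non-empty interiors of its members form an open cover $\mathcal{A}$ of $C$.

Let $N\geq1$ and apply Lemma~\ref{shells} to $\mathcal{A}$ with $\lambda_j=1/N$
for all $j$. Choose a decreasing homeomorphism
$\sigma\colon[0,1]\to[t_{N+2},t_2]$ with $\sigma(k/N)=t_{k+2}$ for
$0\leq k\leq N$. Then $\sigma^{-1}(J_0)$ is empty, and every $\sigma^{-1}(J_j)$
has diameter at most $2/N$.
So the pull-back of $\mathcal{A}$ under $\id_Z\times\sigma$ is an open cover of
$Z\times[0,1]$ with mesh at most $2/N$ and multiplicity at most $m+1$.
Hence $\dim(Z\times[0,1])\leq m$, and Theorem~\ref{hur} applies.
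\qua

\subsection*{Step 2: The upper bound}

\begin{lemma}\label{oneset}
Suppose $\dim Z\leq n<\infty$. There are open covers
$\mathcal{U}_j=(U_{0,j},\ldots,U_{j,j})$ of $Z$ for $j\in\NNN$,
each of multiplicity at most $n+1$, such that $\mathcal{U}_0=(Z)$ and
\begin{enumerate}
\item[(a)] $U_{i,i}\supseteq U_{i,i+1}\supseteq U_{i,i+2}\supseteq\cdots$ for every $i$,
\item[(b)] for every $i$, only finitely many of the sets $U_{i,j}$ are non-empty,
\item[(c)] $\diam U_{i,i}\to0$ as $i\to\infty$.
\end{enumerate}
\end{lemma}
\textbf{Proof.}
List as $F_1,F_2,\ldots$ first finitely many closed balls of radius $1$ covering
$Z$, then finitely many of radius $1/2$ covering $Z$, then of radius $1/3$,
and so on. Let $B_j$ be the open ball concentric with $F_j$ and of twice the radius.
For $j\geq1$ let $\mathcal{U}_j$ be a shrinking, of multiplicity at most $n+1$,
of the open cover
$$\big(U_{0,j-1}\setminus F_j,\ \ldots,\ U_{j-1,j-1}\setminus F_j,\ B_j\big).$$
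Property (a) is clear, and (c) follows from $U_{i,i}\subseteq B_i$.
For (b), note that $U_{i,j}$ is disjoint from $F_{i+1}\cup\cdots\cup F_j$,
which is all of $Z$ once $j$ is large.
\qua

\begin{lemma}\label{upper}
If $\dim Z\leq n<\infty$, then $\asdim(C,\mathcal{E}_{hC})\leq n+1$.
\end{lemma}
\textbf{Proof.}
Let $E$ be an entourage. We may assume that it contains the diagonal.
Take the covers of Lemma~\ref{oneset}, and choose $\lambda_j>0$ such that every
subset of $Z$ of diameter less than $\lambda_j$ lies in a member of $\mathcal{U}_j$.
By (\ref{seq}) the family $\{E(x)\mid x\in C\}$ is uniformly bounded.
Apply Lemma~\ref{shells} to it and define
$$W_i:=\bigcup_{j\geq i}U_{i,j}\times J_j\qquad\text{for } i\in\NNN .$$

\emph{Appetite.}
For each $x$ there is $j$ with $E(x)\subseteq Z\times J_j$ and with $j=0$ or
$\diam E(x)<\lambda_j$. In both cases $E(x)\subseteq U_{i,j}\times J_j\subseteq W_i$
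for some $i\leq j$. In particular, the sets $W_i$ cover $C$.

\emph{Multiplicity.}
Let $(z,t)\in C$ with $t_{j+1}<t\leq t_j$.
Then $t\in J_l$ only for $l\in\{j-1,j\}$.
So $(z,t)\in W_i$ implies $i\leq j$, and for $i<j$ it implies
$z\in U_{i,j-1}\cup U_{i,j}=U_{i,j-1}$.
The latter holds for at most $n+1$ indices $i$.
Together with $i=j$ this leaves at most $n+2$ indices.

\emph{Uniform boundedness.}
Let $x_k,y_k\in W_{i_k}$ and suppose that $x_k$ converges to a point of the corona.
By (b) the height is bounded away from zero on each $W_i$, so $i_k\to\infty$.
By (a) we have $W_i\subseteq U_{i,i}\times(0,t_i]$, so (c) gives $d(x_k,y_k)\to0$.
By symmetry, (\ref{seq}) holds for $\bigcup_i W_i\times W_i$.
\qua

\bigskip

Lemmas~\ref{lower} and~\ref{upper} show that the two sides of the formula are
finite simultaneously and are then equal. Theorem~\ref{main} follows.

\section{The covering dimension of a cylinder}\label{sechur}

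Theorem~\ref{hur} is quoted from the literature in \cite{Grave} and \cite{GM},
and a reader who does the same may stop here.
We derive it from the following textbook description of dimension,
Theorem~VI~4 of \cite{HW}.

\begin{thm}\label{spheres}
Let $Y$ be a compact metric space and $n\in\NNN$.
Then $\dim Y\leq n$ if and only if every continuous map from a closed subset of
$Y$ to $S^n$ extends continuously to $Y$.
\end{thm}

The ideas in the proof below are classical. For $m\geq3$ we use the general
position argument behind Freudenthal's suspension theorem \cite{Fre}.
For $m\leq2$ we write out path lifting in the real and complex Hopf fibrations.
All maps in this section are continuous.

\bigskip

\textbf{Proof of Theorem~\ref{hur}.}
Set $I:=[-1,1]$. Since $Z\times I$ contains closed copies of $I$ and $Z$,
we have $m\geq1$ and $\dim Z\leq m$.
Let $A\subseteq Z$ be closed and $f\colon A\to S^{m-1}$ a map.
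Extend it to a map $f\colon Z\to\RRR^m$. It suffices to find
\begin{equation}\label{goal}
g\colon Z\to\RRR^m\setminus\{0\}\qquad\text{with}\qquad
\langle g,f\rangle>0\ \text{ on } A .
\end{equation}
Indeed, choose $\chi\colon Z\to[0,1]$ equal to $1$ on $A$ and to $0$ where
$\langle g,f\rangle\leq0$. Then $\chi f+(1-\chi)g$ has positive inner product
with $g$ everywhere. Its normalisation is an extension $Z\to S^{m-1}$ of $f|_A$,
and Theorem~\ref{spheres} yields $\dim Z\leq m-1$.

By Theorem~\ref{spheres}, the map $(z,t)\mapsto(f(z),t)/|(f(z),t)|$ on
$(A\times I)\cup(Z\times\{\pm1\})$ extends to a map
$F=(G,u)\colon Z\times I\to S^m\subseteq\RRR^m\times\RRR$. It satisfies
\begin{equation}\label{open}
F\neq0,\qquad u(\cdot,-1)<0<u(\cdot,1),\qquad
\langle G,f\rangle>0\ \text{ on } A\times I .
\end{equation}

\emph{The case $m\geq3$.}
We use only (\ref{open}), which survives small uniform perturbations of $F$
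as a map to $\RRR^{m+1}$. So we may assume
$$F(z,t)=\sum_i\varphi_i(z)\gamma_i(t).$$
Here $(\varphi_i)$ is a partition of unity subordinate to a sufficiently fine
finite open cover of $Z$ of multiplicity at most $m+1$, and $\gamma_i$ is a
polynomial curve approximating the original $F(z_i,\cdot)$ for a point $z_i$ of
the $i$-th covering set.

Set $q:=G/|u|$ wherever $u\neq0$, and consider all pairs
$(q(z,s),q(z,t))\in\RRR^{2m}$.
At each $z$ at most $m+1$ of the weights $\varphi_i(z)$ are non-zero, and their
sum is one. Hence the pairs lie in finitely many smooth images of open subsets of
affine spaces of dimension at most $m+2$.
Since $m+2<2m$, they form a null set.
Choose $(v,w)$ outside this set and so small that
$$\widetilde G:=G-\max\{u,0\}\,v-\max\{-u,0\}\,w$$
still satisfies $\langle\widetilde G,f\rangle>0$ on $A\times I$.

The zero set of $\widetilde G$ misses $\{u=0\}$, because $F\neq0$.
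It therefore splits into a compact set $N_+$ on which $u>0$ and $q=v$, and a
compact set $N_-$ on which $u<0$ and $q=w$.
By the choice of $(v,w)$, their projections to $Z$ are disjoint.
Take $\tau\colon Z\to I$ equal to $-1$ on the projection of $N_+$ and to $1$ on
the projection of $N_-$. By (\ref{open}) the graph of $\tau$ misses both sets.
Thus $g(z):=\widetilde G(z,\tau(z))$ satisfies (\ref{goal}).

\emph{The case $m\leq2$.}
Regard $\RRR^m$ as the field $\RRR$ or $\CCC$. Since $|G|^2+u^2=1$, the matrix
$$P:=\frac12\begin{pmatrix}1+u&G\\ \overline G&1-u\end{pmatrix}$$
is an orthogonal projection of rank one.
Choose $1=s_0>\cdots>s_N=-1$ such that $\|P(z,s_k)-P(z,s_{k+1})\|<1$ for all
$z$ and $k$. Let $g(z)$ be the upper right entry of $P(z,s_0)\cdots P(z,s_N)$.
For fixed $z$ write $P(z,s_k)=v_kv_k^*$ with unit vectors $v_k$. Then
$$g(z)=(e_1^*v_0)(v_0^*v_1)\cdots(v_{N-1}^*v_N)(v_N^*e_2).$$
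The inner factors are non-zero by the choice of the $s_k$.
The outer factors have squared moduli $(1+u(z,1))/2$ and $(1-u(z,-1))/2$,
which are positive. Hence $g(z)\neq0$.

If $z\in A$, then $G(z,t)$ is a positive multiple of $f(z)$ for all $t$.
So with $D:=\operatorname{diag}(f(z),1)$ all matrices $D^{-1}P(z,s_k)D$ have
positive entries, and so does their product.
Therefore $g(z)$ is a positive multiple of $f(z)$, and (\ref{goal}) holds.
\qua

\end{document}
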